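# Fast Polarization With and Without a Hidden State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shuval and Tal proved fast polarization of the high-entropy set for processes driven by an ergodic finite-state Markov chain. Şaşoğlu and Tal conjectured it for all promptly $\psi$-mixing processes. We strengthen the theorem and disprove the conjecture.

Let the hidden chain have an arbitrary state space and mix at rate $2^{-cL^\alpha}$. We show that both the high- and low-entropy sets polarize fast with every exponent $\beta<\min\{\alpha,1/2\}$, and that this range is optimal. The fraction of unpolarized indices is polynomially small, and for $\alpha\ge1/2$ it obeys the same trade-off as in the worst memoryless case.

Without a hidden state, no mixing rate suffices. We construct an exponentially $\psi$-mixing process of positive conditional entropy rate in which almost all Bhattacharyya parameters are at most $1-N^{-1.21}$. However, every promptly $\psi$-mixing process reaches $1-o(1/N)$ on its high-entropy set, which is enough for polar codes to achieve its information rate.

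## I. Introduction

Memory in a source or channel need not prevent polarization. Under mild conditions, Arıkan's transform [1] still splits the indices of a block into a low-entropy set and a high-entropy set. In this paper we ask how the speed of this splitting depends on the kind of memory.

Two speeds matter. The first is how close the polarized Bhattacharyya parameters are to $0$ or $1$, which governs the error probability. For memoryless processes and block length $N$, they are within $2^{-N^\beta}$ for any $\beta<1/2$ [2], [3]. This is called *fast polarization*. The second is the decay of the fraction of unpolarized indices, which governs the gap to capacity. In the memoryless case this decay is polynomial [4], [5], and the trade-off between the two speeds was developed in [6], [7].

Polarization under memory was first shown by Şaşoğlu [8]. Şaşoğlu and Tal [9] extended it to promptly $\psi$-mixing processes and proved that the low-entropy set polarizes fast. They conjectured the same for the high-entropy set [9, Conjecture 3], which schemes such as that of Honda and Yamamoto [10] rely on. Shuval and Tal [11, Theorem 13] proved this for finite-state aperiodic irreducible hidden Markov (FAIM) processes. Later work treats periodic chains with a fixed initial state [12] and certain channels with countably many states [13].

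The theorems of [9] and [11] give no rate for the unpolarized fraction. Guruswami, Nakkiran, and Sudan [14] obtained a polynomial gap for hidden Markov sources and additive channels by modifying the transform. They left the finite-length analysis of the standard transform open.

We prove three results, all for the standard transform.

1. Theorem 7 removes the finite-state assumption from the theorem of Shuval and Tal and adds a polynomial bound on the unpolarized fraction. In particular, polar codes for FAIM processes have scaling exponent at most $4.714$. Proposition 9 shows in what sense the bounds are optimal.
2. Theorem 10 disproves the conjecture of Şaşoğlu and Tal. The conjecture remains false under any prescribed mixing rate.
3. Theorem 12 gives a weaker statement that holds for every promptly $\psi$-mixing process and still yields the coding theorem.

For the $\psi$-mixing class, Theorems 10 and 12 place the worst-case distance from $1$ between $N^{-1.21}$ and $o(1/N)$. We do not determine the exact exponent.

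Several ingredients come from earlier work. Conditioning on boundary states and tracking the total variation parameter are from [11]. Bounding the total dependence between two blocks by a mutual information is from [9]. Treating moderate and extreme entropies separately follows [15], and dropping the ends of sub-blocks to decouple them is used in [14].

Section III collects the tools and Section IV defines the model. Section V treats processes with a hidden state, and Section VI those without one.

## II. Notation

Logarithms are base $2$, $h_2$ is the binary entropy function, and bits are added modulo $2$. We write $y_j^k=(y_j,\dots,y_k)$, and $(b_1\cdots b_n)_2=\sum_l b_l2^{n-l}$. The total variation distance between two laws is $\|P-P'\|$. The elementary symmetric polynomial of degree $d$ is $e_d$.

Throughout, $(X_j,Y_j)$, $j\in\mathbb Z$, is stationary, $X_j$ is binary, and $Y_j$ lies in a finite alphabet $\mathcal Y$. We put $A_j=(X_j,Y_j)$, with alphabet $\mathcal A$, and
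$$\mathcal H=\lim_{N\to\infty}\tfrac1N H(X_1^N|Y_1^N),\qquad \mathcal H_X=\lim_{N\to\infty}\tfrac1N H(X_1^N).$$
The block length is $N=2^n$. Constants may depend on the process and on fixed parameters, but never on $n$ or on an index.

## III. The Polar Toolbox

### A. Distribution Parameters

Let $U$ be a bit and $Q$ an observation. The *bias* of $U$ given $Q$ is $m=\mathbb E[(-1)^U|Q]$. The total variation parameter, Bhattacharyya parameter, and conditional entropy are
$$K=\mathbb E|m|=1-2P_e,\qquad Z=\mathbb E\sqrt{1-m^2},\qquad H=\mathbb E\,h_2\!\left(\tfrac{1-m}2\right),$$
where $P_e$ is the error probability of the best guess of $U$ from $Q$. By [11, Lemma 1],
$$Z^2\le H\le Z,\qquad 1-H\le K\le\sqrt{1-Z^2}\le\sqrt{1-H^2}.\tag{1}$$
The pointwise bounds $1-m^2\le h_2(\frac{1-m}{2})\le\sqrt{1-m^2}\le 1-m^2/2$ give
$$\tfrac12\mathbb E m^2\le 1-Z\le 1-H\le\mathbb E m^2.\tag{2}$$
Further conditioning cannot increase $H$ or $Z$, and cannot decrease $K$ [11, Lemma 2].

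### B. Polarization

Let $G_N$ be Arıkan's matrix, including bit reversal. Put $U_1^N=X_1^NG_N$ and $Q_i=(U_1^{i-1},Y_1^N)$. Let $(V_i,R_i)$ be the corresponding pair for the next block. Entries $2i-1$ and $2i$ of the length-$2N$ transform are then $U_i+V_i$ and $V_i$.

Let $B_1,B_2,\dots$ be independent fair bits and set $i-1=(B_1\cdots B_n)_2$. The parameters of $(U_i,Q_i)$ are denoted $H_n$, $Z_n$, and $K_n$.

We will take $k$ steps at once. Let $T=2^k$, and let $(U^{(t)},Q^{(t)})$ be the pair $(U_i,Q_i)$ computed from the $t$th of $T$ adjacent blocks. Put
$$W_1^T=(U^{(1)},\dots,U^{(T)})G_T,\qquad \ell-1=(B_{n+1}\cdots B_{n+k})_2 .$$
The parameters at time $n+k$ are those of
$$W_\ell\quad\text{given}\quad (W_1^{\ell-1},Q^{(1)},\dots,Q^{(T)}).\tag{3}$$
Let $w$ be the number of ones among $B_{n+1},\dots,B_{n+k}$.

The next three lemmas are proved in Appendix A. Lemma 1(a) is the familiar partial-distance property [16], Lemma 1(b) iterates [11, Proposition 4], and Lemma 3 is the argument of [10].

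**Lemma 1.**
(a) If the first nonzero entry of $zG_T$ is entry $\ell$, then $z$ has Hamming weight at least $2^w$.

(b) Suppose the pairs $(U^{(t)},Q^{(t)})$ are independent, with total variation parameters $\kappa_1,\dots,\kappa_T$. Then the total variation parameter of (3) is at most $e_d(\kappa_1,\dots,\kappa_T)$, where $d=2^{k-w}$.

**Lemma 2.** If the laws of $(U,Q)$ and $(U',Q')$ are within $\epsilon\le1/2$ in total variation, then $|H(U|Q)-H(U'|Q')|\le\epsilon+h_2(\epsilon)$.

**Lemma 3.** For any set $\mathcal I$ of indices, there is a polar code of rate $|\mathcal I|/N$ for the channel $P_{Y_1^N|X_1^N}$, using shared randomness, whose error probability under successive cancellation is at most
$$\Big(\sum_{i\in\mathcal I}\big(1-H(U_i|U_1^{i-1})\big)\Big)^{1/2}+\sum_{i\in\mathcal I}Z(U_i|Q_i).$$

### C. The Memoryless Case

Let $\mu^*$ be the infimum of all $\mu>0$ for which a single constant $C$ gives
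$$\mathbb E[H_n(1-H_n)]\le C2^{-n/\mu}\tag{4}$$
for all $n$ and all memoryless processes, whatever the alphabet $\mathcal Y$. This is the worst-case memoryless scaling exponent.

A memoryless process has the same $H_n$ and $Z_n$ as the symmetric channel $\tilde X\mapsto(\tilde X+X,Y)$. For symmetric channels, [6, Lemma 6 and Theorem 2] give $\mathbb E[(Z_n(1-Z_n))^a]\le C2^{-n/4.714}$, with universal constants $a\in(0,1)$ and $C$. Since $H(1-H)\le2Z(1-Z)$, we have $\mu^*\le4.714$. It is also known that $\mu^*\ge3.579$ [5], and an improved upper bound of $4.63$ is given in [17].

For $\lambda>0$ put $\Lambda(\lambda)=1-\log(1+2^{-\lambda})$, so that $\mathbb E\,2^{-\lambda w}=2^{-k\Lambda(\lambda)}$. Define
$$\rho_\alpha(\beta)=\sup_{\lambda>0}\Big[\min\{1/\mu^*,\ \Lambda(\lambda),\ \alpha\lambda\}-\lambda\beta\Big].\tag{5}$$
The function $\Lambda$ is concave, with $\Lambda(0)=0$ and $\Lambda'(0)=1/2$. Hence $\rho_\alpha(\beta)>0$ exactly when $\beta<\min\{\alpha,1/2\}$. Also, $\rho_\alpha(\beta)\to1/\mu^*$ as $\beta\to0$.

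For $\alpha\ge1/2$ the term $\alpha\lambda$ plays no role. Put $\beta_0=1-2^{1/\mu^*-1}<0.421$. Maximizing over $\lambda$ then gives
$$\rho_{\alpha}(\beta)=\rho_{1/2}(\beta)=\begin{cases}\big(1-\frac{\beta}{\beta_0}\big)\frac1{\mu^*}+\frac{\beta}{\beta_0}\big(1-h_2(\beta_0)\big),&0<\beta<\beta_0,\\[2pt] 1-h_2(\beta),&\beta_0\le\beta<1/2.\end{cases}\tag{6}$$
This is the memoryless trade-off curve of Wang and Duursma [7].

## IV. Hidden Markov Processes

### A. Definition

A stationary process $(X_j,Y_j,S_j)$ is *hidden Markov* if, given $S_j$, the past $(A_l,S_l)_{l\le j}$ is independent of the future $(A_l,S_l)_{l>j}$. The states may lie in any standard Borel space. Let
$$\delta(L)=\|P_{S_0,S_L}-P_{S_0}\times P_{S_L}\|.$$
The process has *order* $\alpha\in(0,1]$ if $\delta(L)\le C2^{-cL^\alpha}$ for some $C,c>0$.

FAIM processes have order $1$. So do processes driven by a stationary Gauss–Markov state, such as correlated fading with a quantized output.

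We use two consequences of the Markov property.

- **(M1)** The past up to time $j$ and the collection $(S_{j+L},(A_l,S_l)_{l>j+L})$ have a joint law within $\delta(L)$ of the product of their laws.
- **(M2)** Given $S_0,S_N,\dots,S_{TN}$, the $T$ adjacent blocks are independent, and the law of each depends only on its two boundary states.

### B. Boundary-State-Informed Parameters

Following [11], let $\hat H_n$ and $\hat K_n$ be the parameters of $U_i$ given $(Q_i,S_0,S_N)$. Thus $\hat H_n\le H_n$. A state may have infinite entropy, but it reveals little about a block, as the next lemma shows. The proof is in Appendix A.

**Lemma 4.** For a hidden Markov process of order $\alpha$,
$$I(A_1^N;S_0,S_N)=O(n^{2/\alpha}),\qquad \mathbb E H_n=\mathcal H+O(n^{2/\alpha}/N).$$

## V. Fast Polarization for Hidden Markov Processes

### A. Fast Polarization with a Polynomial Gap

Fix a hidden Markov process of order $\alpha$ and a number $\lambda>0$. We measure the distance from polarization by
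$$x_n=\min\{H_n,\,1-\hat H_n\}.$$
Our potential is $\phi(x)=(\log(2/x))^{-\lambda}$ for $0<x\le1$, with $\phi(0)=0$ and $\phi(x)=1$ for $x>1$. It is nondecreasing and uniformly continuous. Put $\tau_k=2^{-8k-33}$.

The theorem rests on two propositions, whose proofs follow that of the theorem. The first handles extreme indices. The second says that almost every index evolves like an index of a memoryless process.

**Proposition 5.** For every $k\ge1$ there is a constant $C_k$ such that, whenever $x_n\le\tau_k$,
$$\mathbb E[\phi(x_{n+k})|B_1^n]\le32^\lambda2^{-k\Lambda(\lambda)}\phi(x_n)+\phi\big(C_k\sqrt{\delta(N)}\big).$$

**Proposition 6.** Fix $k\ge1$ and $\eta>0$, and let $n$ be large. For all but $O(n^{2/\alpha})$ indices $i$, there is a memoryless process, depending on $i$, with the following property. For every value of $B_{n+1}^{n+k}$, its entropy $H'_k$ along these $k$ bits satisfies
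$$|H_{n+k}-H'_k|\le\eta,\qquad|\hat H_{n+k}-H'_k|\le\eta .$$

**Theorem 7.** Consider a hidden Markov process of order $\alpha$. Let $0<\beta<\min\{\alpha,1/2\}$ and $0<\rho<\rho_\alpha(\beta)$. Then
$$\frac1N\Big|\big\{i:Z(U_i|Q_i)>1-2^{-N^\beta}\big\}\Big|=\mathcal H+O(N^{-\rho}),$$
$$\frac1N\Big|\big\{i:Z(U_i|Q_i)<2^{-N^\beta}\big\}\Big|=1-\mathcal H+O(N^{-\rho}).$$

For FAIM processes, the first statement with $o(1)$ in place of $O(N^{-\rho})$ is [11, Theorem 13].

*Proof.* By (5), we can choose $\lambda,\sigma,\sigma',\sigma''$ with
$$\rho+\lambda\beta<\sigma<\sigma'<\sigma''<\min\{1/\mu^*,\Lambda(\lambda),\alpha\lambda\}.$$

*Step 1: memoryless processes.* Here the state is constant, so $\delta=0$ and $\hat H_n=H_n$. Choose $k_1$ with $32^\lambda2^{-k_1\Lambda(\lambda)}\le2^{-\sigma''k_1}$. Since $H_n(1-H_n)\ge x_n/2$, (4) gives $\mathbb P(x_n>\tau_{k_1})\le C2^{-\sigma''n}$. Proposition 5 then yields
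$$\mathbb E\phi(x_{n+k_1})\le2^{-\sigma''k_1}\,\mathbb E\phi(x_n)+C2^{-\sigma''n}.$$
Iterating, we find a constant $C_0$ such that, for all $k$ and all memoryless processes,
$$\mathbb E\phi(x_k)\le C_02^{-\sigma'k}.\tag{7}$$

*Step 2: the process with memory.* The quantity $\phi(\tau_k)=(8k+34)^{-\lambda}$ decays only polynomially in $k$. We may therefore fix $k$ so large that
$$32^\lambda2^{-k\Lambda(\lambda)}\le2^{-\sigma k},\qquad 2C_02^{-\sigma'k}\le2^{-\sigma k}\phi(\tau_k).$$
Next, choose $\eta$ so that $|x-x'|\le\eta$ implies $|\phi(x)-\phi(x')|\le C_02^{-\sigma'k}$.

Suppose that $x_n>\tau_k$ and that $i$ is not exceptional in Proposition 6. Then $x_{n+k}$ is within $\eta$ of $\min\{H'_k,1-H'_k\}$, and (7) gives
$$\mathbb E[\phi(x_{n+k})|B_1^n]\le2C_02^{-\sigma'k}\le2^{-\sigma k}\phi(x_n).$$
If instead $x_n\le\tau_k$, Proposition 5 gives the same bound, up to the additive term $\phi(C_k\sqrt{\delta(N)})=O(N^{-\alpha\lambda})$. Each exceptional index contributes at most $1/N$ to the expectation. Hence
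$$\mathbb E\phi(x_{n+k})\le2^{-\sigma k}\,\mathbb E\phi(x_n)+O\big(N^{-\alpha\lambda}+n^{2/\alpha}/N\big).$$
The error term is $O(N^{-\sigma'})$, because $\sigma'<\alpha\lambda$ and $\sigma'<\Lambda(\lambda)<1$. Iterating gives $\mathbb E\phi(x_n)=O(N^{-\sigma})$.

*Step 3: counting.* By Markov's inequality,
$$\mathbb P\big(x_n\ge2^{-2N^\beta}\big)\le(1+2N^\beta)^\lambda\,\mathbb E\phi(x_n)=O(N^{-\rho}).$$
Off this event, (1) shows that either $Z_n\le\sqrt{H_n}<2^{-N^\beta}$ or $1-Z_n\le1-\hat H_n<2^{-N^\beta}$. So the two disjoint sets in the theorem cover all but an $O(N^{-\rho})$ fraction of the indices.

By (1), $H_n$ is within $2^{1-N^\beta}$ of $1$ on the first set and of $0$ on the second. The density of the first set is therefore $\mathbb EH_n+O(N^{-\rho})$. Lemma 4 completes the proof. ∎

*Proof of Proposition 5.* Let $f_1,\dots,f_T$ take values in $[0,1]$ and have common mean $y$, where $f_t$ is a function of block $t$ and its boundary states. Among any $d$ blocks, at least $d/2$ have numbers of the same parity, and these are at distance at least $N$ from one another. We drop the other factors and apply (M1) repeatedly. This bounds the mean of a product of $d$ distinct $f_t$ by $y^{d/2}+T\delta(N)$. Thus
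$$\mathbb E\,e_d(f_1,\dots,f_T)\le(T\sqrt y)^d+T2^T\delta(N).\tag{8}$$
Write $x=x_n\le\tau_k$. There are two cases.

*Case $x=H_n$.* Let $E_t$ indicate that the best guess of $U^{(t)}$ from $Q^{(t)}$ is wrong. By (1), $y=\mathbb EE_t\le x$.

An observer who knows the conditioning variables in (3) knows the first $\ell-1$ entries of $E_1^TG_T$. Let the observer choose a minimum-weight error pattern consistent with them, and use it to guess $W_\ell$. If the guess is wrong, then by Lemma 1(a) the chosen and true patterns differ in at least $2^w$ places. The true pattern then has weight at least $d=\lceil2^{w-1}\rceil$, so $e_d(E_1^T)\ge1$.

Since $T\sqrt x\le x^{1/4}$, (8) bounds the error probability by $x^{d/4}+T2^T\delta(N)$. By (1), $H\le Z\le2\sqrt{P_e}$. Therefore
$$x_{n+k}\le H_{n+k}\le2x^{2^w/16}+C\sqrt{\delta(N)}.$$

*Case $x=1-\hat H_n$.* Let $\kappa_t$ be the total variation parameter of $(U^{(t)},Q^{(t)})$ under the conditional law given the boundary states of block $t$. By (1), $y=\mathbb E\kappa_t=\hat K_n\le\sqrt{2x}$, so $T\sqrt y\le x^{1/8}$.

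Revealing $S_N,\dots,S_{(T-1)N}$ cannot decrease $\hat K_{n+k}$. With $d=2^{k-w}$, (M2), Lemma 1(b), and (8) give
$$x_{n+k}\le\hat K_{n+k}\le\mathbb E\,e_d(\kappa_1,\dots,\kappa_T)\le x^{d/8}+T2^T\delta(N).$$

In both cases
$$x_{n+k}\le\max\big\{4x^a,\ C_k\sqrt{\delta(N)}\big\},\qquad a=2^v/16,$$
where $v$ is $w$ or $k-w$. Given $B_1^n$, the variable $v$ is binomial$(k,1/2)$. Since $a\ge1/16$ and $\log(1/x)\ge33$, we have $4x^a\le1$ and
$$\log\frac{2}{4x^a}=a\log\frac1x-1\ge\frac a2\log\frac2x .$$
Hence $\phi(4x^a)\le32^\lambda2^{-\lambda v}\phi(x)$. Averaging over $v$ proves the claim. ∎

*Proof of Proposition 6.* Let $L=\lceil n^{2/\alpha}\rceil$. In each of the $T$ blocks of $A=A_1^{TN}$, replace the last $L$ symbols by a fixed symbol. Call the result $A^\circ=(X^\circ,Y^\circ)$. Let $\Gamma$ consist of the removed symbols together with $S_0$ and $S_{TN}$. By Lemma 4,
$$I(A;\Gamma)\le TL\log|\mathcal A|+I(A;S_0,S_{TN})=O(n^{2/\alpha}).$$

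Consider the conditional entropy of entry $j$ of the length-$TN$ transform, given the earlier entries and the observations. Denote it by $h_j$ for $A$ and by $h_j^\circ$ for $A^\circ$. For $A$, denote it by $\hat h_j$ when $(S_0,S_{TN})$ is also given, and by $g_j$ when $\Gamma$ is also given.

Given $\Gamma$, the vectors $X$ and $X^\circ$ differ by a known vector, and $Y$ and $Y^\circ$ determine each other. By linearity of the transform, $g_j$ is thus also the entropy for $A^\circ$ given $\Gamma$. It follows that $g_j\le\hat h_j\le h_j$ and $g_j\le h_j^\circ$. The chain rule gives
$$\sum_j(h_j-g_j)=I(X;\Gamma|Y)\le I(A;\Gamma),$$
$$\sum_j(h_j^\circ-g_j)=I(X^\circ;\Gamma|Y^\circ)\le I(A;\Gamma).$$
So for all but $O(n^{2/\alpha})$ values of $j$, the numbers $h_j,\hat h_j,h_j^\circ$ all lie in $[g_j,g_j+\eta/2]$. Call $i$ exceptional if one of its $T$ descendants $j$ violates this.

By (M1), the law of $A^\circ$ is within $T\delta(L)$ of the law under which its $T$ blocks are independent. By Lemma 2, passing to this law changes each $h_j^\circ$ by at most $\eta/2$ when $n$ is large. Under this law, (3) describes $k$ steps of a memoryless process, namely independent copies of the pair $(U_i,Q_i)$ computed from one modified block. ∎

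**Corollary 8.** Under the assumptions of Theorem 7, the codes of Lemma 3 attain rate at least $\mathcal H_X-\mathcal H-O(N^{-\rho})$ with error probability $O(2^{-N^\beta})$. In particular, for any $\mu>\mu^*$, block length $O(\epsilon^{-\mu})$ suffices for a gap $\epsilon$ to the information rate.

*Proof.* Choose $\beta'>\beta$ with $\rho<\rho_\alpha(\beta')$. Apply Theorem 7 with $\beta'$, both to the process and to the process with $Y$ removed. Let $\mathcal I$ be the intersection of the low-entropy set of the first with the high-entropy set of the second. Its density is at least $\mathcal H_X-\mathcal H-O(N^{-\rho})$, and (1) and Lemma 3 bound the error probability. For the last claim, take $\beta$ small. ∎

For FAIM processes these codes can be decoded efficiently by the algorithm of [18]. We make no complexity claim for other processes.

### B. Optimality

Exponents $\beta>1/2$ are unattainable even without memory [2]. The next proposition, proved in Appendix B, shows that the restriction $\beta<\alpha$ and the curve (6) are also unavoidable.

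**Proposition 9.**
(a) For every $\alpha\in(0,1]$ there is a hidden Markov process of order $\alpha$ with $\mathcal H>0$ and $Z(U_i|Q_i)\le1-2^{-N^\alpha}$ for all $N$ and $i$.

(b) Let $0<\beta<1/2$ and $\rho>\rho_{1/2}(\beta)$. No bound
$$\mathbb P\big(2^{-N^\beta}\le Z_n\le1-2^{-N^\beta}\big)\le CN^{-\rho}$$
holds uniformly over memoryless processes. For $\beta\ge\beta_0$, it already fails for the erasure channel with erasure probability $1/2$.

## VI. Processes Without a Hidden State

### A. Existing Results

A process is *promptly $\psi$-mixing* [9] if there are finite nonincreasing numbers $\psi(L)\to1$, $L\ge0$, such that
$$\mathbb P(E\cap E')\le\psi(L)\,\mathbb P(E)\,\mathbb P(E')$$
for all events $E\in\sigma(A_{-\infty}^0)$ and $E'\in\sigma(A_{L+1}^\infty)$. It suffices to check this for events on finite blocks.

For such processes, Şaşoğlu and Tal [9, Theorems 1 and 2] proved the following.

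- $H_n$ converges almost surely to a $\{0,1\}$-valued $H_\infty$ with $\mathbb P(H_\infty=1)=\mathcal H$.
- $\mathbb P(Z_n<2^{-N^\beta})\to1-\mathcal H$ for every $0<\beta<1/2$.

Their Conjecture 3 asserts that $\mathbb P(Z_n>1-2^{-N^\beta})\to\mathcal H$ as well.

### B. Failure of Fast Polarization

**Theorem 10.** There is a promptly $\psi$-mixing process with i.i.d. uniform $X_j$, $|\mathcal Y|=24$, $\psi(L)=1+O(2^{-L/1000})$, and $\mathcal H\ge3/4$, for which
$$\lim_{N\to\infty}\frac1N\Big|\big\{i:Z(U_i|Q_i)>1-N^{-1.21}\big\}\Big|=0 .$$

The idea is to let the observations occasionally report a noisy parity of a long stretch of inputs. Each report is masked, so that a short gap in the observations hides it. The following lemma, proved in Appendix C, identifies the index that a report affects. In this subsection the positions of a block are numbered $0,\dots,N-1$.

**Lemma 11.** Let $0\le s\le t<N$, and let $s_l,t_l$ be the $l$th least significant bits of $s,t$. Put $b_l=0$ if $(s_l,t_l)=(0,1)$ and $b_l=1$ otherwise. Define $i=i(s,t)$ by $i-1=(b_1\cdots b_n)_2$. Then
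$$\sum_{j=s}^t\binom{t-s}{j-s}X_j=U_i+\big(\text{a linear combination of }U_1^{i-1}\big).$$

*Proof of Theorem 10.*

*Step 1: construction.* Let $Y_j=(F_j,M_j,\Pi_j,\Xi_j)$, consisting of a flag, a mask bit, a pad bit, and a check bit. All the variables $X_j,F_j,M_j,\Pi_j$ are independent. The bits $X_j,M_j,\Pi_j$ are uniform. The flag $F_j$ equals $0,1,2$ with probabilities $\frac12,\frac14,\frac14$.

For $r\ge1$, an *opening marker* of order $r$ is an occurrence of $1\,0^r\,1$ in the flag sequence. A *closing marker* is an occurrence of $2\,0^r\,2$. Distinct markers overlap only if they are of the same type and share an end symbol.

A *window* of order $r$ is an interval $[s,t]$ that begins with an opening marker of order $r$, ends with a closing marker of order $r$, and contains no other marker of order $r$. The definition gives three properties.

- **(W1)** Whether $[s,t]$ is a window, and its order, depend only on $F_s^t$.
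- **(W2)** No two windows share a left endpoint, and no two share a right endpoint.
- **(W3)** Distinct windows of the same order are disjoint.

For a window $\omega=[s,t]$ of order $r$, put $\theta_\omega=\theta_r=2^{-r/1000}$ and
$$\pi_\omega=\Pi_s+\sum_{j=s}^t\binom{t-s}{j-s}X_j+\sum_{j=s}^t\binom{j-s}{r-1}M_j .$$
Let $\Xi_t$ be $\pi_\omega$, flipped independently with probability $(1-\theta_r)/2$. If no window ends at $t$, let $\Xi_t$ be an independent uniform bit. The resulting process is stationary. Write $\chi_\omega=(-1)^{\Xi_t+\pi_\omega}$.

*Step 2: block distributions.* Let $\nu$ be the law under which all check bits are independent and uniform. We claim that the symbols in a finite interval $\Omega$ have density
$$f_\Omega=\prod_{\omega\subset\Omega}(1+\theta_\omega\chi_\omega)\tag{9}$$
with respect to $\nu$.

To see this, condition on all flags, inputs, and mask bits, and on the pads in $\Omega$. The check bits in $\Omega$ are then independent. A window that ends in $\Omega$ but starts outside it has an unrevealed pad of its own, by (W2), so its check bit is uniform. Each window inside $\Omega$ contributes the stated factor. By (W1), the product depends only on symbols in $\Omega$, which proves (9).

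The number of windows in a block is at most the number of flags equal to $2$. Therefore
$$I(X_0^{N-1};Y_0^{N-1})\le\mathbb E\log f_{[0,N-1]}\le N/4,$$
and $\mathcal H\ge3/4$.

*Step 3: mixing.* Split $\Omega$ into consecutive intervals $\Omega_1,G,\Omega_2$ with $|G|=L\ge0$. Then $f_\Omega$ is $f_{\Omega_1}f_{\Omega_2}$ times the factors of two kinds of windows: those with an endpoint in $G$, and those that span $G$. We average over the symbols in $G$ under $\nu$.

First average over the pads and check bits in $G$. By (W2), each factor of the first kind contains one of these bits that appears in no other factor. These factors therefore average to $1$.

By (W3), at most one window of each order spans $G$. Those of order $r>L$ contribute at most $\prod_{r>L}(1+\theta_r)$.

For those of order $r\le L$, the sequences $j\mapsto\binom{j-s}{r-1}$ are linearly independent on $G$ modulo $2$, whatever their left endpoints $s$. Indeed, take a nontrivial combination whose largest order is $r$. Applying the difference operator $r-1\le L-1$ times leaves the constant $1$. So, as the mask bits in $G$ vary, the signs $\chi_\omega$ of these windows are independent and uniform. Their factors also average to $1$.

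The joint density of the symbols in $\Omega_1\cup\Omega_2$ is thus at most $\psi(L)f_{\Omega_1}f_{\Omega_2}$, where
$$\psi(L)=\prod_{r>L}(1+\theta_r)=1+O(2^{-L/1000}).$$

*Step 4: bias of an index.* Let $n\ge2$, and let $0\le s<t<N$ with $t-s+1\ge2n+4$. Let $E_{s,t}$ be the event that the only markers of order $n$ in the block are an opening marker starting at $s$ and a closing marker ending at $t$. These events are disjoint and determined by the observations.

A given marker occurs with probability $p=2^{-n-4}$. Given the two prescribed markers, another marker of order $n$ disjoint from them occurs with probability at most $2Np=1/8$. One sharing an end symbol with them occurs with probability at most $4\cdot2^{-n-2}$. Hence $\mathbb P(E_{s,t})\ge p^2/2$.

On $E_{s,t}$, the interval $\omega=[s,t]$ is a window of order $n$, and $\chi_\omega$ has conditional mean $\theta_n$. By Lemma 11, $\chi_\omega$ equals $(-1)^{U_i}$ times a sign determined by $Q_i$, where $i=i(s,t)$. The bias $m$ of $U_i$ given $Q_i$ therefore satisfies
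$$\mathbb E[|m|\mid E_{s,t}]\ge\theta_n,\qquad\text{and so}\qquad\mathbb E[m^2\mid E_{s,t}]\ge\theta_n^2 .$$
Let $c_i$ count the pairs $(s,t)$ as above with $i(s,t)=i$. By (2),
$$1-Z(U_i|Q_i)\ge\tfrac14\,\theta_n^2\,p^2\,c_i=2^{-10}N^{-2.002}\,c_i .\tag{10}$$

*Step 5: counting pairs.* Let $i-1=(b_1\cdots b_n)_2$ with $i<N$. Let $b_{l_0}$ be the last zero digit, and let $v$ be the number of ones before it.

Set $s_l=t_l=0$ for $l>l_0$. For $l\le l_0$, there is one choice of $(s_l,t_l)$ when $b_l=0$ and there are three when $b_l=1$. This gives $3^v$ pairs with $i(s,t)=i$, all satisfying $s<2^{l_0-1}\le t$. At most $(2n+4)^2$ of them are too short.

For all but $o(N)$ indices we have $v\ge n/2-n^{2/3}$, and then $c_i\ge N^{(\log3)/2-o(1)}$. Since $2.002-(\log3)/2<1.21$, the theorem follows from (10). ∎

**Remark.** No mixing rate rescues the conjecture. Keep only the windows of orders $r_1<r_2<\cdots$, and give those of order $r_q$ the mask coefficients $\binom{j-s}{q-1}$. Step 3 then gives $\psi(L)=\prod_{q>L}(1+\theta_{r_q})$. If the $r_q$ grow fast enough, $\psi(L)-1$ lies below any prescribed positive sequence. The conclusion of Theorem 10 still holds along $N=2^{r_q}$.

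### C. Polynomial Polarization of the High-Entropy Set

Lemma 3 does not require fast polarization of the high-entropy set. An entropy deficiency of $o(1/N)$ per index suffices, and this much is always available.

**Theorem 12.** For every promptly $\psi$-mixing process and every $\epsilon>0$,
$$\lim_{N\to\infty}\frac1N\Big|\big\{i:H(U_i|Q_i)>1-\epsilon/N\big\}\Big|=\mathcal H .$$
The same holds with $Z$ in place of $H$.

*Proof.* The upper bound on the limit follows from $H_n\to H_\infty$ and (1). Since $Z\ge H$, it remains to prove the lower bound for $H$.

*Step 1: a substitute for the boundary states.* Fix $L$ and let $N\ge L$. Let $\bar Q_i$ be $Q_i$ together with the first $L$ and last $L$ symbols $A_j$ of its block. Define $\bar R_i$ likewise. Put $D_n=1-H(U_i|\bar Q_i)$, so that $D_n\ge1-H_n$.

By the chain rule, $\mathbb E[D_n-(1-H_n)]\le2L/N$. This is summable in $n$, so $D_n\to1-H_\infty$ almost surely.

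*Step 2: the dependence between two blocks.* Define
$$\Delta_n=H(U_i|\bar Q_i)+H(V_i|\bar R_i)-H(U_i,V_i|\bar Q_i,\bar R_i).$$
This is the mean relative entropy of $P_{U_i,V_i|\bar Q_i,\bar R_i}$ with respect to $P_{U_i|\bar Q_i}P_{V_i|\bar R_i}$.

The numbers $I_L=I(A_1^L;A_{L+1}^{2L})$ are nondecreasing and at most $\log\psi(0)$. Let $I_\infty$ be their limit, and put $\gamma_L=I_\infty-I_L$. Then $\gamma_L\to0$.

Let $A',A''$ be the two blocks and $X',X''$ their inputs. Let $C',C''$ be their observations together with their boundary symbols. Summing over $i$ gives
$$N\,\mathbb E\Delta_n=I(X';C''|C')+I(X'';X',C'|C'').$$
The last $L$ symbols $\Sigma$ of $A'$ are part of $C'$. The first term is therefore at most
$$I(A';A''|\Sigma)=I(A';A'')-I(\Sigma;A'')\le\gamma_L .$$
The second term is bounded in the same way, using the first $L$ symbols of $A''$. Hence
$$\mathbb E\Delta_n\le2\gamma_L/N.\tag{11}$$

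*Step 3: one polarization step.* We claim that
$$D_{n+1}\le\begin{cases}8\psi(0)D_n^2+3\Delta_n,&B_{n+1}=0,\\ 2D_n+\Delta_n,&B_{n+1}=1.\end{cases}\tag{12}$$
The pair $(\bar Q_i,\bar R_i)$ contains the boundary symbols of the double block. So $D_{n+1}$ is at most
$$1-H(U_i+V_i|\bar Q_i,\bar R_i)\qquad\text{or}\qquad1-H(V_i|U_i+V_i,\bar Q_i,\bar R_i),$$
according to whether $B_{n+1}$ is $0$ or $1$. These two numbers are nonnegative and sum to $2D_n+\Delta_n$. This proves the second case of (12).

For the first case, let $m'$ be the bias of $U_i$ given $\bar Q_i$, and $m''$ that of $V_i$ given $\bar R_i$. Let $m$ be the bias of $U_i+V_i$ given both. Pinsker's inequality gives $\mathbb E(m-m'm'')^2\le2\ln2\cdot\Delta_n$.

The biases $m'$ and $m''$ are functions of disjoint blocks. So mixing and (2) give $\mathbb E(m'm'')^2\le\psi(0)(2D_n)^2$. By (2) again,
$$D_{n+1}\le\mathbb Em^2\le2\,\mathbb E(m'm'')^2+2\,\mathbb E(m-m'm'')^2\le8\psi(0)D_n^2+3\Delta_n .$$

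*Step 4: iteration.* Let $\tau=1/(1296\,\psi(0))$, and fix $n_0$ with $2^{n_0}\ge L$. Define
$$\mathcal E_n=\{D_l\le\tau\text{ for }n_0\le l\le n\},\qquad u_n=\mathbb E\big[(2^nD_n)^{1/4}\,\mathbf 1_{\mathcal E_n}\big].$$
On $\mathcal E_n$, (12) gives
$$2^{n+1}D_{n+1}\le a\,2^nD_n+6\cdot2^n\Delta_n,$$
where $a$ is $1/81$ or $4$ with equal probability. Subadditivity and concavity of the fourth root, together with (11), yield
$$u_{n+1}\le\tfrac12\big(\tfrac13+\sqrt2\big)u_n+(12\gamma_L)^{1/4}\le0.9\,u_n+(12\gamma_L)^{1/4}.$$
Thus $\limsup_n u_n\le10(12\gamma_L)^{1/4}$. By Markov's inequality,
$$\liminf_{n\to\infty}\mathbb P(ND_n<\epsilon)\ge\mathbb P\Big(\bigcap_{n\ge n_0}\mathcal E_n\Big)-10(12\gamma_L/\epsilon)^{1/4}.$$
By Step 1, the probability on the right tends to $\mathcal H$ as $n_0\to\infty$. Since $1-H_n\le D_n$, letting $L\to\infty$ completes the proof. ∎

**Corollary 13.** For every promptly $\psi$-mixing process, the codes of Lemma 3 achieve the information rate $\mathcal H_X-\mathcal H$ with vanishing error probability.

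*Proof.* The process with $Y$ removed is also promptly $\psi$-mixing. By Theorem 12 and a diagonal argument, there are $\epsilon_N\to0$ such that $1-H(U_i|U_1^{i-1})<\epsilon_N/N$ on a set of density $\mathcal H_X-o(1)$. Intersect this set with $\{i:Z(U_i|Q_i)<2^{-N^{1/3}}\}$, which has density $1-\mathcal H-o(1)$ by [9]. Then apply Lemma 3. ∎

## Appendix A: Auxiliary Proofs for Sections III and IV

*Proof of Lemma 1.* We use induction on $k$; the case $k=0$ is trivial. The last step combines the transforms $u,v$ of the two halves, placing $u_j+v_j$ at entry $2j-1$ and $v_j$ at entry $2j$.

(a) Suppose the first nonzero entry is $2j-1$, so that $B_{n+k}=0$. Then one of $u,v$ has its first nonzero entry at $j$. If instead it is $2j$, so that $B_{n+k}=1$, both do, and the weight bound doubles.

(b) Consider two independent pairs with laws $P,P'$ and parameters $\kappa,\kappa'$. When $B_{n+k}=0$ the biases multiply, so the new parameter is $\kappa\kappa'$. When $B_{n+k}=1$ the new parameter is
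$$\sum_{t,q,r}|P(t,q)P'(0,r)-P(t+1,q)P'(1,r)|\le\kappa+\kappa'.$$
The inequality follows from $2(ab-cd)=(a+c)(b-d)+(b+d)(a-c)$ and the triangle inequality. Finally, for disjoint lists $y,y'$ of nonnegative numbers,
$$e_d(y)e_d(y')\le e_{2d}(y,y'),\qquad e_d(y)+e_d(y')\le e_d(y,y').\qquad∎$$

*Proof of Lemma 2.* Couple the two pairs so that the indicator $J$ of their being different has mean at most $\epsilon$. Put $g=\mathbb P(J=0)H(U|Q,J=0)$. Then $H(U'|Q')\ge H(U'|Q',J)\ge g$, while
$$H(U|Q)\le H(U|Q,J)+H(J)\le g+\epsilon+h_2(\epsilon).$$
Exchanging the two pairs gives the other direction. ∎

*Proof of Lemma 3.* The encoder places uniform message bits at the indices in $\mathcal I$. It draws every other $U_i$ from $P_{U_i|U_1^{i-1}}$, using the shared randomness. The decoder regenerates those bits and makes the best guess at each $i\in\mathcal I$.

Decoding fails only if some guess based on the true $Q_i$ is wrong. Under the law of the process, this has probability at most $\sum_{i\in\mathcal I}Z(U_i|Q_i)$. The relative entropy of that law with respect to the law induced by the code is $\sum_{i\in\mathcal I}(1-H(U_i|U_1^{i-1}))$. Pinsker's inequality completes the proof. ∎

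*Proof of Lemma 4.* Let $L=\lceil n^{2/\alpha}\rceil$, and take $n$ large enough that $2L<N$. Put $A'=A_{L+1}^{N-L}$ and $S=(S_0,S_N)$.

Three applications of (M1) show that the law of $(A',S)$ is within $3\delta(L)$ of $P_{A'}\times P_S$. Hence there is a copy $\tilde A$ of $A'$, independent of $S$, with $\mathbb P(\tilde A\ne A')\le3\delta(L)$. By Fano's inequality,
$$H(A')=H(\tilde A|S)\le H(A'|S)+1+3\delta(L)N\log|\mathcal A|.$$
Since $\delta(L)N=O(1)$, we get $I(A';S)=O(1)$. The other $2L$ symbols add at most $2L\log|\mathcal A|$, which proves the first claim.

The sequence $\mathbb EH_n=H(X_1^N|Y_1^N)/N$ is nonincreasing, with limit $\mathcal H$. The sequence $\mathbb E\hat H_n=H(X_1^N|Y_1^N,S)/N$ is nondecreasing, as one sees by conditioning on the middle state and using (M2). Thus $\mathbb E\hat H_n\le\mathcal H\le\mathbb EH_n$. The outer terms differ by $I(X_1^N;S|Y_1^N)/N=O(n^{2/\alpha}/N)$. ∎

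## Appendix B: Auxiliary Proofs for Section V

*Proof of Proposition 9.* (a) Let $\xi_j$ be i.i.d. nonnegative integers with $\mathbb P(\xi_j\ge l)=2^{-l^\alpha}$. Put
$$S_j=\sup_{l\ge0}(\xi_{j-l}-l)=\max\{S_{j-1}-1,\xi_j\}.$$
Unless $S_0>L$, the state $S_L$ coincides with a fixed function of $\xi_1^L$. Hence $\delta(L)\le2\,\mathbb P(S_0>L)\le2\sum_{l>L}2^{-l^\alpha}$, and the order is $\alpha$.

Let the $X_j$ be uniform and independent of each other and of the states. Let $Y_j=X_j$ if $S_j>0$, and let $Y_j$ be an erasure otherwise. Then
$$\mathcal H=\mathbb P(S_0=0)=\prod_{l\ge1}(1-2^{-l^\alpha})>0.$$
If $\xi_1\ge N$, no symbol of the block is erased. So no erasure occurs with probability at least $2^{-N^\alpha}$, and $Z(U_i|Q_i)\le1-2^{-N^\alpha}$.

(b) For a memoryless process, a bit $1$ squares $Z$, and a bit $0$ multiplies it by a factor in $[1,2]$ [1]. The same holds for $K$ with the roles of the bits exchanged [11].

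Let $n$ be large, put $r=\lceil\log n\rceil+3$, and suppose that $\min\{H_{n'},1-H_{n'}\}\ge2^{-n}$ at some time $n'<n-r$.

If $H_{n'}\le1/2$, then $2^{-n}\le Z_{n'}\le2^{-1/2}$. Suppose the next $r$ bits are ones, and at most $\beta n-2r$ of the remaining bits are ones. Then $2^{-N^\beta/8}\le Z_n\le2^{-3n}$.

If $H_{n'}>1/2$, then $2^{-n}\le K_{n'}\le2^{-1/5}$. The complementary bit patterns give $2^{-N^\beta/8}\le K_n\le2^{-3n/5}$.

In both cases (1) gives $2^{-N^\beta}\le Z_n\le1-2^{-N^\beta}$. If $\beta n/(n-n')$ tends to a limit $q<1/2$, these bit patterns have probability $2^{-(n-n')(1-h_2(q))-o(n)}$.

For $\beta\ge\beta_0$, take $n'=0$ and the erasure channel. This gives probability at least $N^{-(1-h_2(\beta))-o(1)}$.

For $\beta<\beta_0$, fix $1<\mu<\mu^*$. For infinitely many $n'$, some memoryless process has $\mathbb E[H_{n'}(1-H_{n'})]\ge2^{-n'/\mu}$. Take $n=\lceil n'/(1-\beta/\beta_0)\rceil$, so that $q=\beta_0$. The assumption at time $n'$ holds with probability at least $2^{-n'/\mu}-2^{-n}$. Multiplying the two probabilities gives the first exponent in (6), with $\mu$ in place of $\mu^*$. Now let $\mu\uparrow\mu^*$. ∎

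## Appendix C: Auxiliary Proof for Section VI

*Proof of Lemma 11.* Identify a linear form $\sum_ja_jX_j$ with the polynomial $a(z)=\sum_ja_jz^j$. Its *leading index* is the largest $i$ for which $U_i$ appears when the form is written in terms of $U_1^N$.

The first half of $U_1^N$ is the transform of $(X_{2j}+X_{2j+1})_j$, and the second half is the transform of $(X_{2j+1})_j$. Moreover,
$$\sum_ja_jX_j=\sum_ja_{2j}(X_{2j}+X_{2j+1})+\sum_j(a_{2j}+a_{2j+1})X_{2j+1}.$$
If the sequence of pair sums $(a_{2j}+a_{2j+1})_j$ is nonzero, then $b_1=1$, and the other digits are those of its leading index. Otherwise $b_1=0$, and the other digits are those of the leading index of $(a_{2j})_j$.

Our form is $a(z)=z^s(1+z)^{t-s}$. Write $s=2s'+s_1$ and $t=2t'+t_1$, and put $a'(z)=z^{s'}(1+z)^{t'-s'}$. There are three cases.

- If $s_1=t_1$, then $a(z)=z^{s_1}a'(z^2)$, and the pair sums are given by $a'$.
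- If $(s_1,t_1)=(1,0)$, then $a(z)=(z+z^2)g(z^2)$, where $(1+z)g(z)=a'(z)$. The pair sums are again given by $a'$.
- If $(s_1,t_1)=(0,1)$, then $a(z)=(1+z)a'(z^2)$. The pair sums vanish, and the even coefficients are given by $a'$.

Thus $b_1=0$ exactly in the last case, and in every case the remaining digits are those of $(s',t')$. The claim follows by induction on $n$. ∎
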